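\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\pD}{{}^{\mathfrak p}\!D}
\newcommand{\pH}{{}^{\mathfrak p}\cH}
\newcommand{\ptau}{{}^{\mathfrak p}\tau}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lcdef}{lcdef}
\DeclareMathOperator{\rhd@op}{rhd}
\DeclareMathOperator{\hdep}{rhd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
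\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}

\begin{document}

\title{Compactifications that preserve the depth of the Du Bois complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Macaulayfication theorem for the local cohomological dimension. Every normal quasi-projective complex variety has a normal projective compactification with the same local cohomological defect, the same rectified homotopical depth, and the same value of $\min_{p\leq k}\{\depth(\DB^p)+p\}$ for every $k$. In particular, the local cohomological defect can be removed by a birational modification that is an isomorphism wherever the defect is already zero. We then show that local Poincar\'e duality over $\Z$ cannot be preserved. In every dimension $n\geq 3$ there is a normal variety that is a topological manifold, but has no projective compactification that is an integral homology manifold.
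\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be an irreducible complex variety of dimension $n$, embedded as a closed subvariety of codimension $c$ in a smooth variety $Y$. Its local cohomological defect is
$$\lcdef(X)=\max\{q \mid \cH^q_X(\cO_Y)\neq 0\}-c .$$
This number has a holomorphic description \cite{MP} and a topological one \cite{Ogus} \cite{RSW}:
\begin{equation}\label{lcdef}
\lcdef(X)=n-\min_{p\geq 0}\{\depth(\DB^p_X)+p\}=\max\{i \mid \pH^{-i}(\Q_X[n])\neq 0\}.
\end{equation}
Here $\DB^p_X$ is the $p^{th}$ Du Bois complex, and its depth is the minimum of its depths at closed points. Each description leads to a finer invariant.

\begin{defn}
For $k\geq 0$, we set
$$d_k(X):=\min_{0\leq p\leq k}\{\depth(\DB^p_X)+p\}.$$
\end{defn}

\begin{defn}[\cite{SGA2}, \cite{HL}]
The rectified homotopical depth $\hdep(X)$ is the largest integer $m$ such that the normal link of every stratum $S$ of a Whitney stratification of $X$ is $(m-\dim S-2)$-connected.
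\end{defn}

As usual, $(-1)$-connected means nonempty, and lower connectivity is no condition. The number $\hdep(X)$ does not depend on the stratification \cite{HL}. We have
$$n\geq d_0(X)\geq d_1(X)\geq\cdots\geq d_n(X)=n-\lcdef(X)\geq \hdep(X).$$
The equality $d_k(X)=n$ is the condition written $c(X)\geq k$ in \cite{DOR}. If $X$ is normal with pre-$k$-rational singularities, then
\begin{equation}\label{known}
d_k(X)=n \qquad\text{and}\qquad \lcdef(X)\leq\max\{n-2k-3,0\}
\end{equation}
by the work of Park and Popa \cite{PP} and of Hiatt \cite{Hiatt}. Burke \cite{Burke} has since found general relations between these depths.

Hiatt extends the Hodge-theoretic comparison theorem of \cite{PP} from projective to quasi-projective varieties. His argument passes through a compactification whose singularities are arbitrary. This raises the question of which conditions on singularities can be kept when a variety is compactified. Resolution of singularities does not answer it, because the singular locus reaches the boundary and has to be left in place.

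For the depth of $\cO_X$, this is the problem of Macaulayfication. It was initiated by Faltings \cite{Faltings} and solved by Kawasaki \cite{Kawasaki}. \v{C}esnavi\v{c}ius \cite{Ces} showed that the Cohen--Macaulay locus can be preserved, and MacBrough \cite{Mac} recently constructed normal Macaulayfications. For rational singularities the question is Koll\'ar's rationalification problem; see \cite{Ber}. Macaulayfication does not control the invariants above. For example, the cone over the Segre variety $\PP^1\times\PP^{n-2}$ is Cohen--Macaulay and has defect $n-3$. Our main result settles the question for all of these invariants with a single modification.

\begin{thm}\label{Thm1}
Let $X$ be an irreducible quasi-projective variety of dimension $n$, and let $U\subseteq X$ be a dense open subset. There is a projective birational morphism $X'\to X$, which is an isomorphism over $U$, with the following properties.
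\begin{enumerate}
\item $X'$ is normal if $U$ is normal, and $D'=X'\setminus U$ is the support of an effective Cartier divisor.
\item Let $j:U\hookrightarrow X'$ be the inclusion. For every field $\Lambda$, the complex $\Lambda_{D'}[n-1]$ is perverse and
$$j_!\,\pH^{-i}(\Lambda_U[n])\xrightarrow{\ \sim\ }\pH^{-i}(\Lambda_{X'}[n])\quad\text{for all } i>0.$$
\item $\hdep(X')=\hdep(U)$.
\end{enumerate}
\end{thm}

In terms of differential forms, we obtain the following.

\begin{thm}\label{Thm2}
The variety $X'$ of Theorem \ref{Thm1} satisfies
$$d_k(X')=d_k(U)\quad\text{for all } k\geq 0 .$$
In particular, $\lcdef(X')=\lcdef(U)$.
\end{thm}

Taking $X$ projective gives the compactification in the abstract. Taking $U$ to be the locus where the defect vanishes gives the analogue of Macaulayfication.

\begin{cor}\label{Cor1}
Every irreducible, normal, quasi-projective variety $X$ admits a projective birational morphism $X'\to X$ with $X'$ normal and $\lcdef(X')=0$, which is an isomorphism over the largest open subset of $X$ with defect zero.
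\end{cor}

As in the work of Faltings and Kawasaki, we blow up ideals generated by parts of systems of parameters. As in the work of \v{C}esnavi\v{c}ius, we keep the centers inside a boundary divisor. The point of our proof is that a single blow-up of two parameters lowers the defect by one, by Artin vanishing. No resolution of singularities is used, and the argument also applies to \'etale cohomology in positive characteristic (Theorem \ref{charp}).

Perversity of the constant sheaf says that links have no reduced cohomology below their middle degrees. One may ask whether vanishing in the middle degrees, that is, local Poincar\'e duality, can be preserved too. With integral coefficients it cannot.

\begin{thm}\label{Thm3}
For every $n\geq 3$ there is an irreducible, normal, quasi-projective variety $U$ of dimension $n$ that is a topological manifold, and such that no projective variety containing $U$ as a dense open subset is a $\Z$-homology manifold.
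\end{thm}

The obstruction comes from a normal surface singularity none of whose normalized blow-ups has an irreducible exceptional curve. Such singularities were discovered by Cutkosky \cite{Cut}. We adapt his use of non-torsion line bundles to get one whose link is a homology sphere. We do not settle the analogous question for $\Q$-homology manifolds; see Remark \ref{open}.

\section{Blow-ups in codimension two and perverse cohomology}

Varieties are reduced and defined over $\C$, except in Theorem \ref{charp}. Throughout this section, $X$ is irreducible and quasi-projective of dimension $n$, $D$ is an effective Cartier divisor on $X$, and $j:U=X\setminus D\hookrightarrow X$ is the inclusion. We use the following theorems.
\begin{enumerate}
\item[(A)] Extension by zero along an affine open embedding is exact for the perverse $t$-structure \cite[Cor. 4.1.3]{BBD}.
\item[(L)] Let $(N,z)$ be a complex analytic germ, and let $W\ni z$ be the zero set of a holomorphic function on $N$. If $\hdep(N\setminus W)\geq m$, then the pair of links of $(N,W)$ at $z$ is $(m-2)$-connected. This is the local Lefschetz theorem of Hamm and L\^e \cite{HL}.
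\item[(G)] Let $R$ be a complete Noetherian local domain of dimension $n+1\geq 3$, and let $f\in R$ be a nonunit. Then $\Spec R/(f)$ stays connected after removing any closed subset of dimension at most $n-2$ \cite[XIII, Thm. 2.1]{SGA2}.
\end{enumerate}

\begin{lemma}\label{blowup}
Let $\Sigma\subseteq D$ be a nonempty closed subset of codimension at least $2$ in $X$. There are a closed subset $Z$ with $\Sigma\subseteq Z\subseteq D$, a $\PP^1$-bundle $q:P\to X$, and an irreducible subvariety $W\subset P$ that is the support of an effective Cartier divisor, such that $q^{-1}(Z)\subseteq W$ and $\pi=q|_W$ is an isomorphism over $X\setminus Z$.

If $X$ is normal and $\Sigma$ has codimension at least $3$, we can also arrange that the normalization of $W$ is a bijective morphism.
\end{lemma}

\begin{proof}
Choose a linear system on $X$ with base locus $\Sigma$ that defines an immersion of $X\setminus\Sigma$, and let $H$ be a general member. It contains no component of $D$, so $Z=D\cap H$ has pure codimension $2$. Let $P=\Proj\operatorname{Sym}(\cO_X(-D)\oplus\cO_X(-H))$. Define $W\subset P$, with its reduced structure, by
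$$ev=su,$$
where $e$ and $s$ are local equations of $D$ and $H$, and $(u:v)$ are the corresponding fiber coordinates. Over $X\setminus Z$ this is a section of $q$, and over $Z$ it is the whole bundle. Every component of $W$ has dimension $n$, while $q^{-1}(Z)$ has dimension $n-1$. So $W$ is irreducible.

Under the additional assumptions, the set
$$Z_1=\Sigma\cup\big(Z\cap(\Sing X\cup\Sing D_{\mathrm{red}})\big)$$
has codimension at least $3$, because $H$ is general. By Bertini's theorem, $H$ and $D_{\mathrm{red}}$ are smooth and transversal along $Z\setminus Z_1$. There the equation of $W$ is $x_1^a v=x_2u$ in local coordinates, up to a unit, and this hypersurface is normal. Hence $W$ is normal outside $q^{-1}(Z_1)$, which has dimension at most $n-2$.

Let $w\in W$ be a closed point. Since $P$ is normal, $\widehat{\cO}_{P,w}$ is a domain. By (G), the complement of the preimage of $Z_1$ in $\Spec\widehat{\cO}_{W,w}$ is connected. It is also normal and dense. Thus $W$ has only one branch at $w$.
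\end{proof}

The next proposition shows that this blow-up improves depth by one.

\begin{prop}\label{improve}
Let $\pi:W\to X$ be as in Lemma \ref{blowup}.
\begin{enumerate}
\item Let $\Lambda$ be a field and $r\geq 1$. If $\cC\in D^b_c(X,\Lambda)$ lies in $\pD^{\geq -r}$ and $\cC|_{X\setminus Z}$ lies in $\pD^{\geq 0}$, then $\pi^*\cC\in\pD^{\geq 1-r}$.
\item $\hdep(W)\geq\min\{\hdep(X)+1,\ \hdep(X\setminus Z)\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\iota:W\hookrightarrow P$ and $\kappa:P\setminus W\hookrightarrow P$ be the inclusions. We have the exact triangle
$$q^*\cC\longrightarrow \iota_*\pi^*\cC\longrightarrow \kappa_!\kappa^*q^*\cC[1]\xrightarrow{\ +1\ }.$$
The functor $q^*[1]$ is $t$-exact, so the first term lies in $\pD^{\geq 1-r}$. The open set $P\setminus W$ maps into $X\setminus Z$, so $\kappa^*q^*\cC[1]\in\pD^{\geq 0}$. Since $\kappa$ is affine, the third term lies in $\pD^{\geq0}$ by (A). This proves (1).

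(2) Let $m$ be the minimum on the right. Then $\hdep(P)\geq m$ and $\hdep(P\setminus W)\geq m+1$. Choose a Whitney stratification of $P$ in which $W$ is a union of strata. Let $S\subseteq W$ be a stratum of dimension $s$, with normal slice $N\subset P$. Let $L_P$ and $L_W$ be its normal links in $P$ and in $W$.

The slice is transversal to all nearby strata. Intersecting with it lowers their dimensions by $s$ and does not change their normal links. So $\hdep(N\setminus W)\geq m+1-s$, and the pair $(L_P,L_W)$ is $(m-s-1)$-connected by (L). Since $L_P$ is $(m-s-2)$-connected, so is $L_W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
We first blow up $X\setminus U$, and then normalize if $U$ is normal. So we may assume that $X\setminus U$ is the support of an effective Cartier divisor $D$, and that $X$ is normal if $U$ is. For a field $\Lambda$, define $\cC_X$ by the exact triangle
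\begin{equation}\label{cone}
j_!\,\ptau_{<0}(\Lambda_U[n])\longrightarrow\Lambda_X[n]\longrightarrow\cC_X\xrightarrow{\ +1\ }.
\end{equation}
Its restriction to $U$ is $\pH^0(\Lambda_U[n])$, and its restriction to $D$ is $\Lambda_D[n]$. By (A), it follows that $\cC_X\in\pD^{\geq -n}$.

Fix a Whitney stratification of $X$. Let $X^\circ$ be the union of the strata of codimension at most $2$ if $U$ is normal, and of codimension at most $1$ otherwise. Normal links in codimension $1$ are nonempty. On a normal variety, normal links in codimension $2$ are connected. Thus $\hdep(X^\circ)=n$, and in particular $\Lambda_{X^\circ}[n]$ is perverse. Put $\Sigma=D\setminus X^\circ$. Since $X\setminus\Sigma=U\cup X^\circ$, we have
$$\cC_X|_{X\setminus\Sigma}\in\pD^{\geq0}\quad\text{for every }\Lambda,\qquad\text{and}\qquad \hdep(X\setminus\Sigma)=\hdep(U).$$

If $\Sigma$ is empty, we stop. Otherwise we apply Lemma \ref{blowup}. Let $X_1$ be the normalization of $W$ if $U$ is normal, and $X_1=W$ if not. In both cases $X_1\to W$ is a finite homeomorphism, so it changes neither the perverse $t$-structure nor the rectified homotopical depth. The morphism $X_1\to X$ is projective and is an isomorphism over $U$, and $X_1\setminus U$ is the support of the pullback of $D$. By base change for $j_!$, the pullback of $\cC_X$ is $\cC_{X_1}$. Proposition \ref{improve} now gives
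$$\cC_X\in\pD^{\geq -r}\ \Longrightarrow\ \cC_{X_1}\in\pD^{\geq 1-r}\quad(r\geq1),\qquad
\hdep(X_1)\geq\min\{\hdep(X)+1,\hdep(U)\}.$$

We repeat the construction on $X_1$, with a new stratification. None of the choices depends on $\Lambda$. After at most $n$ steps we reach a variety $X'$ with $\cC_{X'}\in\pD^{\geq 0}$ for every $\Lambda$ and $\hdep(X')\geq\hdep(U)$. The opposite inequality holds because $U$ is open in $X'$. This proves (1) and (3).

On $X'$, the first term of \eqref{cone} lies in $\pD^{<0}$ and the third lies in $\pD^{\geq0}$. So \eqref{cone} is the truncation triangle of $\Lambda_{X'}[n]$, which gives the isomorphisms in (2). Finally, the exact triangle
$$\Lambda_{D'}[n-1]\longrightarrow j_!\,\pH^0(\Lambda_U[n])\longrightarrow\cC_{X'}\xrightarrow{\ +1\ }$$
shows that $\Lambda_{D'}[n-1]\in\pD^{\geq0}$. It lies in $\pD^{\leq0}$ because $\dim D'\leq n-1$.
\end{proof}

\begin{rmk}
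Suppose that $X$ is normal and Cohen--Macaulay, and that $X\setminus U$ already supports an effective Cartier divisor. Then the scheme $ev=su$ is Cohen--Macaulay and regular in codimension one, so it is normal. Hence $X'$ is again Cohen--Macaulay.
\end{rmk}

\begin{thm}\label{charp}
Over an algebraically closed field of any characteristic, parts (1) and (2) of Theorem \ref{Thm1} hold in the \'etale topology for $\Lambda=\Z/\ell$, where $\ell$ is a fixed prime invertible in the field.
\end{thm}

\begin{proof}
Lemma \ref{blowup} and Proposition \ref{improve}(1) hold with the same proofs. Put $\mathcal P=\ptau_{<0}(\Lambda_X[n])$ and $\cM=\pH^0(\Lambda_X[n])$. We can repeat the preceding proof with $\Sigma=D\cap\supp\mathcal P$, once we know that $\supp\mathcal P$ has codimension at least $2$, and at least $3$ if $X$ is normal.

The perverse sheaf $\cM$ has no cohomology sheaves in degrees below $-n$. Moreover, $\cH^{-n}(\cM)$ has no nonzero sections with nowhere dense support. So it embeds in the direct image of the constant sheaf on the smooth locus. It follows that $\Lambda_X\to\cH^{-n}(\cM)$ is injective, and bijective if $X$ is normal. Therefore the cohomology sheaves of $\mathcal P$ lie in degrees at least $1-n$, and at least $2-n$ if $X$ is normal. At a general point of a $d$-dimensional component of $\supp\mathcal P$, they lie in degrees less than $-d$. This gives $d\leq n-2$ and $d\leq n-3$, respectively.
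\end{proof}

\section{Compactifications and differential forms}

We return to varieties over $\C$. Mixed Hodge modules are represented by filtered right $\cD$-modules on a local smooth ambient space. Put
$$\cN_X:=\D(\Q^H_X[n])\in D^bMHM(X).$$
By \cite{Saito00}, we have $\DB^p_X\simeq Gr^F_{-p}DR(\Q_X^H[n])[p-n]$. The graded de Rham functor is compatible with duality \cite[\S2.4]{Saito88}, so the Grothendieck dual of $\DB_X^p$ is $Gr^F_pDR(\cN_X)[n-p]$. Thus
\begin{equation}\label{depth}
\depth(\DB^p_X)+p\geq n-r\quad\Longleftrightarrow\quad\cH^i(Gr^F_pDR(\cN_X))=0\ \text{ for all } i>r .
\end{equation}
The following lemma is a form of the argument of Musta\c{t}\u{a} and Popa \cite{MP}; see also \cite{Burke}. We include the proof.

\begin{lemma}\label{level}
We have $d_k(X)\geq n-r$ if and only if $F_k\cH^i(\cN_X)=0$ for all $i>r$.
\end{lemma}

\begin{proof}
The complex $Gr^F_pDR(\cN_X)$ vanishes for $p<0$. For any $p\leq k$, consider the spectral sequence
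$$E_2^{a,i}=\cH^a\big(Gr^F_pDR(\cH^i(\cN_X))\big)\ \Rightarrow\ \cH^{a+i}\big(Gr^F_pDR(\cN_X)\big).$$
Its terms vanish for $a>0$. The $i^{th}$ row vanishes if $F_k\cH^i(\cN_X)=0$. By \eqref{depth}, this proves that the condition is sufficient.

Conversely, suppose that the condition fails. Let $i>r$ be maximal with $F_k\cH^i(\cN_X)\neq0$, and let $p\leq k$ be minimal with $F_p\cH^i(\cN_X)\neq0$. Then $E_2^{0,i}=F_p\cH^i(\cN_X)$, and all higher rows vanish. So this term survives, and \eqref{depth} gives $d_k(X)<n-r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
The morphisms in Theorem \ref{Thm1}(2), for $\Lambda=\Q$, come from the morphism $j_!\Q_U^H\to\Q_{X'}^H$. They are therefore isomorphisms of mixed Hodge modules. Dualizing, we get
\begin{equation}\label{localization}
\cH^i(\cN_{X'})\cong j_*\cH^i(\cN_U)\quad\text{for all } i>0.
\end{equation}

Let $\cM$ be a mixed Hodge module on $U$. Working locally and using a graph embedding, we may assume that $D'$ is cut out by a coordinate $t$ on the ambient space. Saito's formula for the Hodge filtration on $j_*\cM$ is
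$$F_p(j_*\cM)=\sum_{a\geq0}\big(V_0(j_*\cM)\cap j_*F_{p-a}\cM\big)\cdot\partial_t^a,$$
where $V$ is the Kashiwara--Malgrange filtration \cite[\S3.2]{Saito88} \cite[\S2.8]{Saito90}. Hence $F_k(j_*\cM)=0$ if and only if $F_k\cM=0$.

By \eqref{localization} and Lemma \ref{level}, the inequalities $d_k(X')\geq n-r$ and $d_k(U)\geq n-r$ are equivalent for every $r\geq0$. Both numbers are at most $n$, so they are equal. The statement on the defect follows from \eqref{lcdef}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor1}]
Apply Theorems \ref{Thm1} and \ref{Thm2} to the complement $U$ of the support of $\ptau_{<0}(\Q_X[n])$.
\end{proof}

The isomorphism \eqref{localization} determines all the higher local cohomology modules of $X'$.

\begin{cor}
Embed $X'$ locally in a smooth variety $Y$ with codimension $c$, and let $e\in\cO_Y$ cut out $D'$ on $X'$. Then $e$ acts bijectively on $\cH^q_{X'}(\cO_Y)$ for all $q>c$.
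\end{cor}

\begin{proof}
The $\cD_Y$-module underlying $\cH^i(\cN_{X'})$ is $\cH^{c+i}_{X'}(\omega_Y)$. Now use \eqref{localization}.
\end{proof}

Combining Theorem \ref{Thm2} with \eqref{known}, we obtain the following.

\begin{cor}
Let $U$ be an irreducible, normal, quasi-projective variety of dimension $n$ with pre-$k$-rational singularities. Then $U$ has a normal projective compactification $X$ with
$$\depth(\DB_X^p)\geq n-p\quad\text{for } 0\leq p\leq k,\qquad \lcdef(X)\leq\max\{n-2k-3,0\}.$$
\end{cor}

\section{On compactifications of homology manifolds}

A variety $X$ of dimension $n$ is a $\Z$-homology manifold if its local integral homology at each point is that of $\C^n$. It is then unibranch, so its normalization is a homeomorphism. For a closed analytic subset $Z$ of an open set $V\subseteq X$, we have the duality isomorphism
\begin{equation}\label{duality}
H^i_Z(V,\Z)\cong H^{BM}_{2n-i}(Z,\Z).
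\end{equation}

Let $X$ be a normal variety and $\sigma:Y\to X$ a projective resolution. Let $V$ be a small conical neighborhood of a point $x\in X$, and put $Y_V=\sigma^{-1}(V)$ and $Y_x=\sigma^{-1}(x)$. Divisors on $Y_V$ are analytic $\Q$-divisors, regarded as germs along $Y_x$. We use two standard facts.
\begin{enumerate}
\item[(N)] If $-G$ is nef on $Y_x$ and $\sigma_*G\geq0$, then $G\geq 0$. Moreover, either $G=0$ or $Y_x\subseteq\supp G$. This is the negativity lemma \cite[Lemma 3.39]{KM}, applied over the spectrum of the analytic local ring at $x$.
\item[(R)] Let $\Delta$ be a nowhere dense analytic subset of a complex manifold. A divisor supported on $\Delta$ has zero class in rational cohomology if and only if it is the residue of a class in the first rational cohomology of the complement of $\Delta$.
\end{enumerate}

\begin{lemma}\label{exceptional}
If $X$ is a normal $\Z$-homology manifold, then $H^1(Y_x,\Q)=0$, and $H^2(Y_V,\Q)$ is spanned by the classes of $\sigma$-exceptional divisors.
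\end{lemma}

\begin{proof}
Let $Z\subset V$ be the image of the exceptional locus. It has codimension at least $2$, so $H^i(V\setminus Z,\Q)=0$ for $i=1,2$ by \eqref{duality}. Both claims follow from the long exact sequence of the pair $(Y_V,\ Y_V\setminus\sigma^{-1}(Z))$, since $Y_V$ retracts onto $Y_x$.
\end{proof}

\begin{lemma}\label{surface}
There is a normal projective surface $T$, with a single singular point $0$, such that:
\begin{enumerate}
\item the link of $0$ is an integral homology sphere;
\item for every ideal $J$ with zero set $\{0\}$, the exceptional curve of the normalized blow-up of $J$ is reducible.
\end{enumerate}
\end{lemma}

\begin{proof}
Take two cuspidal plane cubics that meet transversally, and blow up their nine common points. Their strict transforms $K_1$ and $K_2$ are fibers of an elliptic fibration. Let $E$ be one of the nine exceptional curves, and put $p_i=E\cap K_i$. Next blow up $b_i$ general points $q_{ia}$ on $K_i$, where $b_1=2$ and $b_2=3$. On the resulting surface $S$, the line bundle
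$$\xi_i=\cO_S(K_i+b_iE)|_{K_i}\cong\cO_{K_i}\Big(b_ip_i-\sum_a q_{ia}\Big)$$
is a nonzero element of $\Pic^0(K_i)\cong(\C,+)$. So it has infinite order.

The curves $K_1,E,K_2$ form a chain with self-intersections $-2,-1,-3$. Its intersection matrix is negative definite and unimodular. By \cite{Grauert}, the chain contracts to a normal analytic germ. The chain has the homotopy type of a wedge of three $2$-spheres, so unimodularity gives (1). The germ is algebraic by \cite[Thm. 3.8]{Artin}. We obtain $T$ by compactifying it and resolving all other singularities.

Suppose that (2) fails for $J$, and let $v$ be the valuation of the exceptional curve. Since $K_1\cap K_2=\emptyset$, there is an $i$ such that the center of $v$ on $S$ is not contained in $K_i$. Over a neighborhood of $0$, choose a resolution that dominates both $S$ and the normalized blow-up of $J$. On it, the preimage of $K_i$ is connected and does not contain the curve of $v$. So it maps to a single point of the blow-up. Hence some $g\in J$ generates the pullback of $J$ near this preimage.

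Near $K_i\subset S$ we then have $\dv(g)=aK_i+bE$ with $a>0$. Thus $\cO_S(aK_i+bE)|_{K_i}$ is trivial. Taking degrees gives $b=ab_i$, so $\xi_i^{\otimes a}$ is trivial. This is a contradiction.
\end{proof}

By the double suspension theorem \cite{Cannon}, $T\times\A^1$ is a topological manifold. We now show that it cannot be modified at a singular point without ceasing to be a homology manifold.

\begin{prop}\label{rigid}
Let $M=T\times\A^1$ and $o=(0,0)$. Let $f:X\to M$ be a projective birational morphism that is an isomorphism over $M\setminus\{o\}$. If $X$ is a normal $\Z$-homology manifold, then $f$ is an isomorphism.
\end{prop}

\begin{proof}
Suppose that it is not. Replace $T$ by an affine neighborhood $\Spec A$ of $0$. Let $\mathfrak m\subset A$ be the ideal of $0$, and let $t$ be the coordinate on $\A^1$. We write $C$ for the curve $\{0\}\times\A^1$ and for its strict transforms, which are all isomorphic to it. Let $x\in X$ be the point of $C$ over $o$.

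We have $\Cl(M)=\Cl(T)$, and a class that is Cartier at one point of $C$ is Cartier along $C$. So every line bundle on $M\setminus\{o\}$ extends to $M$. Hence there is an $f$-ample Cartier divisor supported on $f^{-1}(o)$. Therefore $X$ is the blow-up of an ideal $I\subset A[t]$ with zero set $\{o\}$. Write $I\cO_C=(t^k)$, where $k\geq1$.

\medskip
\noindent\emph{Step 1. The divisor $\{t=0\}$ has only one analytic branch at $x$.}

Let $B_1,\dots,B_l$ be its branches, with multiplicities $m_i\geq 1$. By \eqref{duality}, the group $H^1(V\setminus\{t=0\},\Z)$ has a basis $e_1,\dots,e_l$, where $e_i$ has residue $B_i$. The class defined by $t$ is $\sum m_ie_i$. If $\lambda$ is a small positive loop around $x$ in $C$, then
$$1=\sum_i m_i\langle e_i,\lambda\rangle .$$
On a resolution $\sigma:Y\to X$, the residue of $\sigma^*e_i$ is a numerically trivial divisor with pushforward $B_i$. By (N), it is effective and its support contains $Y_x$. A positive multiple of $\lambda$ lifts to the boundary of a holomorphic disc centered on $Y_x$. This disc has positive intersection number with the residue. So each $\langle e_i,\lambda\rangle$ is a positive integer, and $l=1$.

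A generator of $I\cO_{X,x}$ vanishes only on $\{t=0\}$, and it has order $k$ on $C$. Since $l=1$ and $X$ is normal, it follows that $I\cO_{X,x}=(t^k)$. Thus $\cO_{X,x}$ is a localization of $A[t][It^{-k}]$. Removing the polynomial parts of the generators, we can write
$$A[t][It^{-k}]=A[t][g_1,\dots,g_s],\qquad g_i=\sum_{j=1}^k a_{ij}t^{-j}.$$
The elements $a_{ij}$ lie in $\mathfrak m$, and their only common zero is $0$. The point $x$ is defined by $(\mathfrak m,t,g_1,\dots,g_s)$.

\medskip
\noindent\emph{Step 2. A model with a $\C^*$-action.}

Let $R$ be the integral closure of $A[t][a_{ij}t^{-j}]$ in $A[t,t^{-1}]$. It is graded by the powers of $t$, so
$$R=A[t]\oplus\bigoplus_{j>0}J_jt^{-j}$$
for $\mathfrak m$-primary ideals $J_j$. Put $J_0=A$ and $N=\Spec R$. The divisor
$$N_0=\{t=0\}=\Spec\bigoplus_{j\geq0}J_j/J_{j+1}$$
is a cone with a vertex $y$, and $N\setminus N_0=T\times\C^*$. The components $D_1,\dots,D_r$ of $N_0$ correspond to the exceptional curves of $\Proj\bigoplus_{j\geq0}J_j$. This surface is normal, and it is the blow-up of $J_j$ for sufficiently divisible $j$. By Lemma \ref{surface}, $r\geq2$.

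Since $g_i\in R$, there is a birational morphism $\phi$ from a neighborhood of $y$ to $X$, with $\phi(y)=x$. Near $y$, the fiber $\phi^{-1}(x)$ is
$$\Phi=N_0\cap\{g_1=\dots=g_s=0\}.$$
If all $g_i$ vanish on a $\C^*$-orbit in $N_0$, then so do their homogeneous components $a_{ij}t^{-j}$. By finiteness of normalization, that orbit is $\{y\}$. Consequently $\dim\Phi\leq1$, and no curve in $\Phi$ lies in two of the $D_i$.

If $y$ were isolated in $\Phi$, then $\phi$ would be a local isomorphism by Zariski's main theorem. This contradicts Step 1, since $r\geq2$. So the germ $(\Phi,y)$ is a curve. Let $b\geq1$ be its number of branches.

We also need the local topology of $N$. On a small neighborhood of $0\in T$, put $\rho=\max|a_{ij}|^{1/j}$. Over this neighborhood, the inequalities $|t|<\epsilon$ and $|a_{ij}t^{-j}|<\epsilon^j$ define a basis of neighborhoods $V_\epsilon$ of $y$, and
$$V_\epsilon\setminus N_0=\{(z,t)\mid 0<|t|<\epsilon,\ \rho(z)<\epsilon|t|\}.$$
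The function $\rho$ is continuous and semialgebraic, so a small sublevel set is a cone with radial coordinate $\rho$. Hence $V_\epsilon\setminus N_0$ retracts onto a punctured disc in $C$. By \eqref{duality}, removing $C$ does not change its first cohomology. We conclude that
\begin{equation}\label{H1}
H^1\big(V_\epsilon\setminus(N_0\cup C),\Q\big)\ \text{ is spanned by the class of } t .
\end{equation}

\medskip
\noindent\emph{Step 3. Divisors attached to the branches of $\Phi$.}

Extend $\phi$ to a projective birational morphism $X_1\to X$, where $X_1$ is normal and contains a neighborhood of $y$ in $N$. We can take it to be an isomorphism over $\{t\neq0\}$. Let $Y\to X_1$ be a projective resolution that is an isomorphism over the smooth locus, and let $\sigma:Y\to X$ be the composite.

Let $F\subset X_1$ be the fiber over $x$. It is connected. The map $Y_x\to F$ has connected fibers, so $H^1(F,\Q)=0$ by Lemma \ref{exceptional}. By the Mayer--Vietoris sequence, $F\setminus\{y\}$ has exactly $b$ connected components. Their closures $F_1,\dots,F_b$ meet only at $y$, and
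$$H^2(F,\Q)=\bigoplus_{a=1}^bH^2(F_a,\Q).$$
Decompose an ample class on $F$ accordingly as $\eta_1+\dots+\eta_b$. Each $\eta_a$ extends to the preimage of a small $V$. By Lemma \ref{exceptional}, its pullback to $Y_V$ is the class of $-G_a$ for some $\sigma$-exceptional divisor $G_a$. The class $\eta_a$ is positive on the curves in $F_a$ and zero on all other curves in $F$. So by (N), $G_a$ is effective and its support contains $Y_x$.

The class $\eta_a$ vanishes on $V_\epsilon$ for small $\epsilon$. There $G_a$ is supported over $N_0\cup C$. By (R) and \eqref{H1}, we get
\begin{equation}\label{multiple}
G_a=c_a\dv(t)\quad\text{over }V_\epsilon,\qquad\text{with } c_a>0 .
\end{equation}
Since $G_a$ is exceptional, $\phi$ contracts every $D_i$. Thus each $D_i$ contains a curve of $\Phi$ through $y$. These curves are distinct by Step 2. Hence $b\geq r\geq2$.

\medskip
\noindent\emph{Step 4. The contradiction.}

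Put $G=G_1/c_1-G_2/c_2$. By \eqref{multiple}, $G$ vanishes over a neighborhood of $y$. After shrinking $V$, we can therefore write $G=\sum_aG^{(a)}$, where the support of $G^{(a)}$ meets $Y_x$ only over $F_a\setminus\{y\}$.

Let $\gamma\subseteq Y_x$ be an irreducible curve. If it maps into $F_2$, then
$$G^{(2)}\cdot\gamma=G\cdot\gamma=\frac{\eta_2\cdot\gamma}{c_2}\geq0,$$
and the inequality is strict when $\gamma$ maps onto a curve. If it maps into another $F_a$, then $G^{(2)}\cdot\gamma=0$. So $G^{(2)}$ is a nonzero exceptional divisor that is nef on $Y_x$. By (N), applied to $-G^{(2)}$, its support contains $Y_x$. But its support misses the fiber over $y$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
First let $n=3$. Put $\overline M=T\times\PP^1$. Let $U$ be obtained from the normalized blow-up of $o\in\overline M$ by removing its singular points over $o$. Then $U$ is normal and quasi-projective, and it is a topological manifold. It contains $\overline M\setminus\{o\}$ together with infinitely many points over $o$.

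Suppose that $X$ is a projective compactification of $U$ and a $\Z$-homology manifold. We may assume that $X$ is normal. Let $\Gamma\subset X\times\overline M$ be the closure of the diagonal copy of $\overline M\setminus\{o\}$. This copy is closed over $\overline M\setminus\{o\}$ in either factor. So every other point of $\Gamma$ has the form $(x,o)$ with $x\notin\overline M\setminus\{o\}$. Hence $\Gamma\to X$ is bijective, and it is an isomorphism because $X$ is normal. We obtain a projective morphism $X\to\overline M$ that is an isomorphism over $\overline M\setminus\{o\}$ and has an infinite fiber over $o$. This contradicts Proposition \ref{rigid}.

For $n>3$, take $U\times B$, where $B$ is an abelian variety of dimension $n-3$. Suppose that $X$ is a normal projective compactification of it and a $\Z$-homology manifold. The projection to $B$ extends to a morphism on a resolution of $X$. By Lemma \ref{exceptional}, the fibers of the resolution have no rational first cohomology, so they map to points of $B$. Thus the projection extends to a morphism $X\to B$. Its general fiber is a projective compactification of $U$. By generic topological triviality \cite{Verdier}, this fiber is a $\Z$-homology manifold. This contradicts the case $n=3$.
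\end{proof}

\begin{rmk}\label{open}
Integral coefficients are needed only in Step 1 of Proposition \ref{rigid}. On a $\Q$-homology manifold the numbers $\langle e_i,\lambda\rangle$ may be fractions, and $\{t=0\}$ may have several branches at $x$. Our argument therefore does not decide whether every $\Q$-homology manifold has a compactification of the same kind.
\end{rmk}

\end{document}
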